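\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts,theorem}
\usepackage[margin=2.8cm]{geometry}
\theorembodyfont{\itshape}
\theoremheaderfont{\scshape}
\newtheorem{Lemme}{Lemma}[section]
\newtheorem{Theoreme}[Lemme]{Theorem}
\newtheorem{Proposition}[Lemme]{Proposition}
\newtheorem{Corollaire}[Lemme]{Corollary}
\newtheorem{Definition}{Definition}[section]
\newenvironment{proof}[1][Proof]{\par\noindent{\scshape #1\ \ }}{\hfill$\square$\par\medskip}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\sT}{\mathsf T}
\newcommand{\sD}{\mathsf D}
\newcommand{\sE}{\mathsf E}
\newcommand{\sn}{\mathsf n}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cW}{\mathcal W}

\begin{document}

\title{The Smith form of the link--XXZ intertwiner\\ and the Jordan cells of periodic loop models}
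\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The link modules of the periodic Temperley-Lieb algebra, with $N$ sites and $d$ defects, are mapped to the $S^z$ eigenspaces of the twisted XXZ chain by an intertwiner $\tilde i_N^d$ that depends on two parameters $u$ and $v$. Morin-Duchesne and Saint-Aubin computed its determinant. We bring this map to Smith normal form over $\mathbb Z[u^{\pm1},v^{\pm1}]$ and describe its image by divisibility conditions. This gives its kernel and cokernel over every commutative ring, on and off the critical curves.

We then determine, for all $N$, all $d$ and all $u,v$ on the unit circle, the largest rank of a Jordan cell of the loop transfer matrix at generic anisotropy. Non-trivial cells require that $u^4$ be a primitive $\ell$-th root of unity with $\ell\ge2$ and that the twist be commensurate with it. The largest rank is then $1+\lfloor (N-d)/2\ell\rfloor$, apart from one explicit family where it may be one less. The same number bounds the cells of the Hamiltonian. It is attained for all $N$ if $\ell=2$, and for all large $N$ if $\ell\ge3$.
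\end{abstract}

\tableofcontents

\section{Introduction}

Loop models on a cylinder and the twisted XXZ chain are built from the same algebra, the enlarged periodic Temperley-Lieb algebra $\mathcal EPTL_N(\beta,\alpha)$ \cite{MS,GL,PS}. Their Hamiltonians represent the same element $\cH$ and have the same spectrum. For parameters on the unit circle the spin Hamiltonian is hermitian. The loop Hamiltonian, on the other hand, may have Jordan cells, and these are the lattice signature of a logarithmic conformal field theory \cite{PRV}. The difference is carried by the map that relates the two representations.

This map $\tilde i_N^d$ goes back to Martin and Saleur \cite{MS}. The main theorem of Morin-Duchesne and Saint-Aubin \cite{MDSA} gives its determinant, hence the critical curves outside which it is an isomorphism. That paper ends by asking for which modules and parameters Jordan cells appear. Its sequel \cite{MDSA2} relates the left kernel of the map to $U_q(sl_2)$ and, by expanding around a critical point, finds sufficient conditions for a non-trivial cell. Pinet and Saint-Aubin \cite{PSA} later obtained, over $\C$, the image of $\tilde i_N^d$ and the Loewy diagrams of the spin modules. Cells of rank larger than two have been reported (see the closing remarks of \cite{MDJ}), and cells of unbounded rank are conjectured for the periodic $sl(2|1)$ chain \cite{GRSV}. We know of no formula for the largest rank in a link module, and of no necessary and sufficient criterion for diagonalizability.

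Our first result, theorem \ref{thm:smith}, replaces the determinant by the Smith normal form over $\mathbb Z[u^{\pm1},v^{\pm1}]$. It describes $\tilde i_N^d$ for all parameters, in every characteristic, and to all orders around a critical curve. The last feature leads to our second result, theorem \ref{thm:jordan}. For all parameters on the unit circle, it gives the largest rank of a Jordan cell of the transfer matrix at generic anisotropy, and in particular says exactly when such cells exist. For the Hamiltonian we prove the same upper bound in all cases. We prove that it is attained except, for each root of unity other than the free fermion point, for finitely many sizes $N$, which we leave open.

Several tools are borrowed. The filtration of section \ref{sec:dp} is a $q$-analogue of the kernel filtration of James \cite{James}, and its basis is the one of Frenkel and Khovanov \cite{FK}. The use of divided powers as maps between twisted chains comes from \cite{PS,DFM,MDSA2,PSA}. The degenerate multiplets of section \ref{sec:lower} are those of the loop algebra symmetry of Deguchi, Fabricius and McCoy \cite{DFM,FM}. Their description by factorizations of one polynomial appears in the work of Korff \cite{Korff} and of Miao, Lamers and Pasquier \cite{MLP}. We prove the properties of these multiplets that we need.

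Section \ref{sec:modules} recalls the two modules and the divided powers. Section \ref{sec:smith} computes the Smith form. Section \ref{sec:upper} states the theorem on Jordan cells and proves the upper bound. Section \ref{sec:lower} constructs cells that attain it.

\section{Link and XXZ modules}\label{sec:modules}

Throughout, $N\ge2$, $0\le d\le N$, $d\equiv N \bmod 2$, and
\[
n=\tfrac12(N-d),\qquad q=-u^2,\qquad z=v^N,\qquad \beta=-q-q^{-1},\qquad \alpha=z+z^{-1}.
\]

\subsection{The two representations and the intertwiner}

We follow the conventions of \cite{MDSA}. The algebra $\mathcal EPTL_N(\beta,\alpha)$ is spanned by connectivities on a cylinder and generated by $e_1,\dots,e_N$ and the translations $\Omega^{\pm1}$. The set $\tilde B_N^d$ consists of the periodic link states with $d$ defects and $n$ bubbles. Its span $\tilde V_N^d$ carries the representation $\omega_d$. Contractible and non-contractible loops have weights $\beta$ and $\alpha$, joining two defects gives zero, and a defect gains a factor $v$ for each step to the left. Up to isomorphism, $\omega_d$ depends only on $\beta$ and $z$.

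Let $B_N^d\subset\tilde B_N^d$ be the set of states in which no bubble crosses the boundary between sites $N$ and $1$. Cutting the boundary bubbles is a bijection $\mathcal C$ from the states of $\tilde B_N^d$ with $r$ such bubbles onto $B_N^{d+2r}$, and
\[
|B_N^{d+2r}|=\binom N{n-r}-\binom N{n-r-1}.
\]

The Hamiltonian is $\cH=\sum_je_j$. With $u=e^{\ii\lambda/2}$, the transfer matrix $T_N(\lambda,\nu)$ is a periodic row of $N$ tiles. Each tile is $\sin(\lambda-\nu)$ times the tile that builds $\Omega$, plus $\sin\nu$ times the tile that builds $\Omega^{-1}$.

Let $X=(\C^2)^{\otimes N}$, let $X_h$ be its subspace of weight $2S^z=h$, and let $|0\rangle$ be the state with all spins up. Put $s_j=v^{2j}\sigma_j^-$, so that $s_{j+N}=z^2s_j$. We use the basis $s_A=\prod_{a\in A}s_a|0\rangle$, $A\subset\{1,\dots,N\}$, and from now on $|x_1\dots x_N\rangle$ denotes these rescaled vectors. In the XXZ representation $\tau$ of \cite{MDSA}, the generator $e_j$ with $j<N$ then acts on sites $j,j+1$ by a matrix $\bar e$. It vanishes on $|{++}\rangle$ and $|{--}\rangle$, and
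\[
\bar e=\begin{pmatrix}-q&1\\1&-q^{-1}\end{pmatrix}\ \text{on }|{+-}\rangle,|{-+}\rangle,\qquad
\tau(\Omega^{-1})|x_1\dots x_N\rangle=z^{-x_N}|x_Nx_1\dots x_{N-1}\rangle .
\]
Write the bubbles of $w\in\tilde B_N^d$ as pairs $(i,j)$ with $1\le i\le N$ and $i<j<i+N$. The homomorphism $\tilde i_N^d:\tilde V_N^d\to X_d$ of \cite{MDSA} is
\begin{equation}\label{eq:i}
\tilde i_N^d(w)=\prod_{(i,j)}uv^{-i-j}\,(s_j-q^{-1}s_i)\,|0\rangle .
\end{equation}
All of this is defined over $\mathcal R=\mathbb Z[u^{\pm1},v^{\pm1}]$.

\subsection{Divided powers}\label{sec:dp}

Let $\mathrm{inv}(C,B)$ be the number of pairs $c<b$ with $c\in C$ and $b\in B$. The divided powers of the raising operator of $U_q(sl_2)$ are
\begin{equation}\label{eq:E}
E^{(k)}s_A=\sum_{B\subset A,\ |B|=k}q^{\binom k2-\sum_{b\in B}(b-1)+2\,\mathrm{inv}(A\setminus B,B)}\,s_{A\setminus B}.
\end{equation}
They satisfy $E^{(a)}E^{(b)}=\qb{a+b}{a}E^{(a+b)}$, with symmetric $q$-binomials. For $\xi$ of weight $h$,
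\begin{equation}\label{eq:cop}
E^{(k)}(\xi\otimes\xi')=\sum_{a+b=k}q^{-b(h+a)}E^{(a)}\xi\otimes E^{(b)}\xi'.
\end{equation}
They commute with $e_1,\dots,e_{N-1}$ and with the insertion of a singlet $s_{j+1}-q^{-1}s_j$ on two adjacent sites.

Let $\mathsf J$ be the spin flip composed with the reflection $j\mapsto N+1-j$, and put $F^{(k)}=\mathsf JE^{(k)}\mathsf J$. On each weight space, $F^{(k)}$ is the transpose of $E^{(k)}$ up to a power of $q$. We also use the standard relation \cite{Lusztig}
\begin{equation}\label{eq:EF}
E^{(a)}F^{(b)}=F^{(b)}E^{(a)}+\sum_{1\le c\le\min(a,b)}\varepsilon_c\,F^{(b-c)}E^{(a-c)},
\end{equation}
where the scalars $\varepsilon_c$ depend on the weight.

\begin{Definition}
Let $K_r=\bigcap_{k>r}\ker E^{(k)}$, with $K_{-1}=0$. For $w\in B_N^M$ and $0\le r\le M$, let $\kappa(w,r)\in X_{M-2r}$ be the vector with a factor $s_j-q^{-1}s_i$ for each bubble of $w$, down spins on its first $r$ defects, and up spins on the others.
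\end{Definition}

\begin{Lemme}\label{lem:basis}
Over any commutative ring, the $\kappa(w,r)$ form a basis of $X$, those with $r\le a$ form a basis of $K_a$, and $E^{(r)}\kappa(w,r)=\kappa(w,0)$.
\end{Lemme}
\begin{proof}
Read each $+$ of a spin configuration as an opening bracket and each $-$ as a closing one. The unmatched spins read $-\dots-+\dots+$, so configurations $A$ correspond bijectively to pairs $(w,r)$. The vector $\kappa(w,r)$ is $s_A$ plus terms with a smaller value of $\sum_{a\in A}a$. These vectors therefore form a basis.

After removing the singlets, \eqref{eq:E} gives $E^{(r)}\kappa(w,r)=\kappa(w,0)$ and $E^{(k)}\kappa(w,r)=0$ for $k>r$. If $r$ is the largest index occurring in a combination of the $\kappa$'s, then $E^{(r)}$ does not kill this combination. This proves the claim on $K_a$.
\end{proof}

\begin{Lemme}\label{lem:onto}
Over a field, let $0\le m\le h$ and assume $\qb{m+b}{b}\ne0$ for $0\le b\le a$. Then $K_a\cap X_h\subset E^{(m)}X_{h-2m}$.
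\end{Lemme}
\begin{proof}
If $\xi\in K_b\cap X_h$, then $E^{(b)}\xi$ is a combination of the $\kappa(w,0)$ with $w\in B_N^{h+2b}$. The vector $E^{(m)}\kappa(w,m+b)$ lies in $K_b$, and $E^{(b)}$ sends it to $\qb{m+b}b\kappa(w,0)$. Subtracting such vectors moves $\xi$ into $K_{b-1}$. Induction on $b$ ends the proof.
\end{proof}

\section{The Smith form of the intertwiner $\tilde i_N^d$}\label{sec:smith}

\subsection{The image over $\mathbb Z[u^{\pm1},v^{\pm1}]$}

Put $\Delta_0=1$ and
\[
\Delta_r=\prod_{k=1}^r\big(z^2-q^{-d-2k}\big).
\]
The $k$-th factor defines the $k$-th critical curve of \cite{MDSA}.

\begin{Theoreme}\label{thm:smith}
Over $\mathcal R$, the image of $\tilde i_N^d$ is
\begin{equation}\label{eq:image}
\big\{\xi\in X_d:\ E^{(k)}\xi\in\Delta_kX\ \text{for all }k\big\}=\bigoplus_{r=0}^n\ \bigoplus_{w\in B_N^{d+2r}}\mathcal R\,\Delta_r\,\kappa(w,r).
\end{equation}
There is a basis of $\tilde V_N^d$ that $\tilde i_N^d$ sends to the vectors $\Delta_r\kappa(w,r)$. Hence $\tilde i_N^d$ has a Smith normal form over $\mathcal R$, with invariant factors $\Delta_0\,|\,\Delta_1\,|\cdots|\,\Delta_n$, where $\Delta_r$ has multiplicity $\binom N{n-r}-\binom N{n-r-1}$.
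\end{Theoreme}
\begin{proof}
Call $\mathcal Z$ the left side of \eqref{eq:image}. It contains $\Delta_r\kappa(w,r)$, since $\Delta_k$ divides $\Delta_r$ for $k\le r$. If $\xi\in\mathcal Z\cap K_r$, the condition on $E^{(r)}\xi$ and lemma \ref{lem:basis} show that the coefficient of each $\kappa(w,r)$ in $\xi$ is divisible by $\Delta_r$. Subtracting these terms and descending on $r$ proves the equality \eqref{eq:image}.

Let $w\in\tilde B_N^d$ have $r$ boundary bubbles. By \eqref{eq:i}, $\tilde i_N^d(w)$ is obtained, up to a unit, by inserting singlets in a vector $\xi_r$ of weight $d$ on $d+2r$ sites. Here $\xi_0$ has all spins up and
\[
\xi_r=z^2\,|-\rangle\,\xi_{r-1}\,|+\rangle-q^{-1}\,|+\rangle\,\xi_{r-1}\,|-\rangle .
\]
By \eqref{eq:cop},
\begin{align*}
E^{(k)}\xi_r={}&z^2q^k\,|-\rangle\,E^{(k)}\xi_{r-1}\,|+\rangle-q^{-1-k}\,|+\rangle\,E^{(k)}\xi_{r-1}\,|-\rangle\\
&+(z^2-q^{-d-2k})\,|+\rangle\,E^{(k-1)}\xi_{r-1}\,|+\rangle .
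\end{align*}
By induction on $r$, the vector $E^{(k)}\xi_r$ is divisible by $\Delta_k$, vanishes for $k>r$, and equals $\Delta_r|0\rangle$ for $k=r$. So $\tilde i_N^d(w)$ lies in $\mathcal Z$ and, up to a unit,
\[
\tilde i_N^d(w)\equiv\Delta_r\,\kappa(\mathcal C(w),r)\pmod{\mathcal Z\cap K_{r-1}} .
\]
The matrix of $\tilde i_N^d:\tilde V_N^d\to\mathcal Z$ in the bases $\tilde B_N^d$ and $\{\Delta_r\kappa(w,r)\}$ is therefore triangular with units on the diagonal.
\end{proof}

The product of the invariant factors is, up to a unit, the determinant of \cite{MDSA}. Since both bases survive any specialization, we obtain the following.

\begin{Corollaire}
Let $u,v$ be units of a commutative ring $S$. As $S$-modules,
\[
\ker\tilde i_N^d\simeq\bigoplus_{r=1}^n\mathrm{Ann}_S(\Delta_r)^{\oplus|B_N^{d+2r}|},\qquad
\mathrm{coker}\,\tilde i_N^d\simeq\bigoplus_{r=1}^n(S/\Delta_rS)^{\oplus|B_N^{d+2r}|}.
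\]
If $S$ is a field of any characteristic and $k$ is the least positive integer with $z^2q^{d+2k}=1$, the image is $K_{k-1}\cap X_d$ and the rank is $\binom Nn-\binom N{n-k}$.
\end{Corollaire}

\subsection{The link module near a critical curve}\label{sec:layers}

Fix complex $u$ and $v$. Let $k_1<\dots<k_m$ be the solutions of $z^2q^{d+2k}=1$ in $\{1,\dots,n\}$, and set
\[
\cF_{-1}=0,\qquad \cF_a=K_{k_{a+1}-1}\cap X_d\quad(0\le a<m),\qquad \cF_m=X_d .
\]
Replace $z$ by $ze^{-t}$ and work over the ring $\cO$ of convergent power series in $t$. By theorem \ref{thm:smith}, $\tilde i_N^d$ identifies the deformed link module with the lattice
\[
W=\sum_{a=0}^m t^a\,\cO\cF_a\ \subset\ \cO X_d ,
\]
and $\tilde V_N^d=W/tW$. Let $W_a$ be the image in $W/tW$ of $W\cap t^a\cO X_d$. The map $w\mapsto(t^{-a}w)|_{t=0}$ sends $W\cap t^a\cO X_d$ onto $\cF_a$ and commutes with the algebra. This proves the next statement.

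\begin{Corollaire}\label{cor:layers}
The $\cF_a$ are submodules of $X_d$. The submodules $\tilde V_N^d=W_0\supset W_1\supset\dots\supset W_{m+1}=0$ satisfy $W_a/W_{a+1}\simeq\cF_a/\cF_{a-1}$.
\end{Corollaire}

\section{An upper bound on the rank of Jordan cells}\label{sec:upper}

From now on $|u|=|v|=1$ and $p=q^2$. The rank of a Jordan cell is its size.

\begin{Definition}
The parameters are \emph{resonant} if $p$ is a primitive $\ell$-th root of unity with $\ell\ge2$ and $(z^2q^d)^\ell=1$. In that case define $k_\pm\in\{1,\dots,\ell\}$ by $z^{\pm2}q^{d+2k_\pm}=1$. Then $d+k_++k_-$ is a positive multiple of $\ell$. Set
\[
J=\begin{cases}
1&\text{if the parameters are not resonant,}\\[2pt]
1+\lfloor n/\ell\rfloor&\text{if they are resonant and }d+k_++k_->\ell,\\[2pt]
1+\max\big\{0,\lfloor (n-\min(k_+,k_-))/\ell\rfloor\big\}&\text{if they are resonant and }d+k_++k_-=\ell .
\end{cases}
\]
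\end{Definition}

\begin{Theoreme}\label{thm:jordan}
Let $|u|=|v|=1$.
\begin{itemize}
\item[(a)] All Jordan cells of $\omega_d(\cH)$, and of $\omega_d(T_N(\lambda,\nu))$ for any $\nu\in\C$, have rank at most $J$.
\item[(b)] For all but finitely many $\nu$ modulo $\pi$, the matrix $\omega_d(T_N(\lambda,\nu))$ has a cell of rank $J$.
\item[(c)] In the resonant case, $\omega_d(\cH)$ has a cell of rank $J$ if $\ell=2$, and also if $\ell\ge3$ and $N$ exceeds a constant depending only on $\ell$.
\end{itemize}
\end{Theoreme}

For dense polymers with $d=0$, $\beta=0$ and $\alpha=2$, this gives $J=1+\lfloor N/4\rfloor$. As a check, for $N=4$ and $\beta=0$ the matrix $\omega_0(\cH)$ has the block $\left(\begin{smallmatrix}0&4-2\alpha\\1&0\end{smallmatrix}\right)$, which is a cell of rank two at $\alpha=2$. For percolation with $d=0$ and $\alpha=\beta=1$, we get $J=\lfloor(N+4)/6\rfloor$.

In the resonant case we often use the $q$-Lucas theorem: for $a\ge b$, the binomial $\qb ab$ is non-zero if and only if $(a\bmod\ell)\ge(b\bmod\ell)$, with residues in $\{0,\dots,\ell-1\}$. In particular, if $(a\bmod\ell)\ge k$, then $\ker E^{(k)}\subset\ker E^{(a)}$.

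\subsection{The six-vertex transfer matrix}

Assume $p\ne1$ until section \ref{sec:proofa}. Let $\check R(x)=(q-q^{-1}x)+(1-x)\bar e$, and let $\check R_j$ act on factors $j,j+1$ of $(\C^2)^{\otimes(N+1)}$. Define operators $M_{ba}(x)$ and $\sT_z(x)$ on $X$ by
\[
\check R_N\cdots\check R_1\big(|a\rangle\otimes\xi\big)=\sum_{b=\pm}M_{ba}\,\xi\otimes|b\rangle,\qquad \sT_z(x)=z^{-1}M_{++}+zM_{--}.
\]
By the equivalence of loop and six-vertex models \cite{BKW}, $\tau(T_N(\lambda,\nu))$ is a non-zero multiple of $\sT_z(e^{2\ii(\lambda-\nu)})$. We use the following standard facts \cite{Baxter}.
\begin{itemize}
\item[(i)] The $\sT_z(x)$ commute for fixed $z$. Moreover $\sT_z(1)=(q-q^{-1})^N\tau(\Omega^{-1})$ and $\sT_z(1)^{-1}\sT_z'(1)=-(\tau(\cH)+Nq^{-1})/(q-q^{-1})$.
\item[(ii)] The spin flip exchanges $\sT_z$ and $\sT_{z^{-1}}$. Conjugation by $\mathsf J$ replaces $\nu$ by $\lambda-\nu$ in $\tau(T_N(\lambda,\nu))$, and so does the adjoint when $\nu$ is real and $|z|=1$. Hence for $|z|=1$ the $\sT_z(x)$ have a common orthonormal eigenbasis.
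\item[(iii)] Let $\phi(x)=(1-x)^N$. If $\Lambda(x)$ is an eigenvalue of the family $\sT_z(x)$ on $X_{N-2n'}$, there is a polynomial $Q\ne0$ of degree at most $n'$ with
\begin{equation}\label{eq:TQ}
\Lambda(x)Q(x)=\gamma_+\phi(x/p)Q(px)+\gamma_-\phi(x)Q(x/p),\qquad \gamma_+=z^{-1}q^{N-n'},\quad\gamma_-=zq^{n'}.
\end{equation}
\end{itemize}
For (iii), recall that Bethe vectors form a basis when $q$, $z$ and the inhomogeneities are generic \cite{TV}. The statement passes to all parameters, because joint eigenvalues vary continuously and the existence of $Q\ne0$ is a closed condition.

The product $\check R_N\cdots\check R_1$ commutes with $E^{(k)}$. Expanding this with \eqref{eq:cop} gives, on $X_h$,
\begin{equation}\label{eq:ET}
E^{(k)}\sT_z-\sT_{zq^k}E^{(k)}=(z-z^{-1}q^{-h-2k})\,M_{-+}E^{(k-1)},\qquad E^{(k)}M_{-+}=q^{-k}M_{-+}E^{(k)} .
\end{equation}

\subsection{First-order splitting}

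Deform $z$ to $ze^{-t}$ as in section \ref{sec:layers}, and write $\sT(x;t)$ for the deformed matrix. For imaginary $t$, fact (ii) applies. Rellich's theorem \cite{Kato}, applied to a generic hermitian element of the family, gives a common eigenbasis $\psi(t)$ with eigenvalues $\Lambda_\psi(x;t)$, all analytic at $t=0$. We call these eigenvalues \emph{branches}.

For an eigenvalue $\Lambda$ at $t=0$, let $X^\Lambda$ be its eigenspace. Let $X^\Lambda_\cO$ be the $\cO$-span of the $\psi(t)$ with $\Lambda_\psi(x;0)=\Lambda(x)$. Define
\[
\sD(x)\,\psi(0)=\partial_t\Lambda_\psi(x;0)\,\psi(0),
\]
and define $\sD_\cH$ in the same way from the eigenvalues of $\cH$. Below, $(\mathsf t,\sD)$ stands for $(\sT(x),\sD(x))$ or for $(\cH,\sD_\cH)$. On $X_\cO^\Lambda$ we have $\mathsf t=\epsilon+t\sD+O(t^2)$ for a scalar $\epsilon$.

\begin{Lemme}\label{lem:chain}
On $\tilde V_N^d$, the cells of $\mathsf t$ have rank at most $m+1$. If $1\le a\le m$ and $\sD^a\cF_0\not\subset\cF_{a-1}$, there is a cell of rank at least $a+1$. For $a=m$ the converse holds.
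\end{Lemme}
\begin{proof}
Choose a linear combination of the coefficients of $\sT(x;t)$ that separates the different $\Lambda$'s at $t=0$. The projection onto $X^\Lambda_\cO$ is a polynomial in it with coefficients in $\cO$. Hence $W$ is the direct sum of the $W\cap X_\cO^\Lambda$.

For $w\in W\cap X_\cO^\Lambda$ we have $(\mathsf t-\epsilon)^aw=t^a\sD^aw(0)+O(t^{a+1})$. This vector defines an element of $W_a$, whose class in $W_a/W_{a+1}\simeq\cF_a/\cF_{a-1}$ is that of $\sD^aw(0)$. The values $w(0)$ fill $\cF_0\cap X^\Lambda$, and $W_{m+1}=0$. The three claims follow.
\end{proof}

The next lemma uses the oscillator $Q$-operator of \cite{BLZ}. The coefficient we extract was suggested by the formula for that operator in \cite{PSZ}.

\begin{Lemme}\label{lem:gamma}
Let $p$ have order $\ell$, let $1\le k<\ell$ and let $h\in\mathbb Z$. If $z^2q^{h+2k}=1$, then $\sD$ preserves $\ker E^{(k)}\cap X_h$. If $z^2q^{-h+2k}=1$, it preserves $\ker F^{(k)}\cap X_h$.
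\end{Lemme}
\begin{proof}
On $\C^\ell$, with basis $|c\rangle$, $0\le c<\ell$, and with $|\ell\rangle=0$, put
\[
\mathsf k|c\rangle=q^c|c\rangle,\qquad\mathsf b|c\rangle=|c+1\rangle,\qquad\mathsf c|c\rangle=(1-q^{2c})|c-1\rangle,\qquad
L(\zeta)=\begin{pmatrix}\mathsf k&\mathsf b\\ \zeta\mathsf c&\mathsf k^{-1}-q\zeta\mathsf k\end{pmatrix}.
\]
The matrix $L$ acts on one spin, in the basis $(+,-)$. From $\mathsf{kb}=q\mathsf{bk}$, $\mathsf{kc}=q^{-1}\mathsf{ck}$ and $[\mathsf b,\mathsf c]=(q^2-1)\mathsf k^2$ one checks
\[
\check R(x)L_2(\zeta)L_1(x\zeta)=L_2(x\zeta)L_1(\zeta)\check R(x).
\]
The matrix $L(\zeta)$ is generically invertible and commutes with $z^{2c}\otimes z^{-\sigma^z}$. The usual trace argument then shows that, for every $z$,
\[
\sum_{c=0}^{\ell-1}z^{2c}\langle c|L_N(\zeta)\cdots L_1(\zeta)|c\rangle
\]
commutes with $\sT_z(x)$. Let $\Gamma_z$ be its coefficient of $\zeta^k$. Since $\Gamma_{ze^{-t}}$ commutes with $\mathsf t$ for all $t$, the operator $\Gamma_z$ commutes with $\sD$. It is thus enough to prove that
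\begin{equation}\label{eq:gamma}
\Gamma_z=\ell(-q)^k\,E^{(k)\dagger}E^{(k)}\quad\text{on }X_h\text{ when }z^2q^{h+2k}=1,
\end{equation}
because the right side has the same kernel as $E^{(k)}$.

A term of $\langle s_{A'}|\Gamma_z|s_A\rangle$ is given by two $k$-sets $B\subset A$ and $B'\subset A'$ with $A\setminus B=A'\setminus B'=C$. The oscillator enters site $a$ in the state $c+h_a$, where $h_a=|B\cap[1,a)|-|B'\cap[1,a)|$. The weight of site $a$ is
\[
\begin{array}{c|ccccc}
a\in& C&B\cap B'&B\setminus B'&B'\setminus B&\text{none of these}\\ \hline
\text{weight}&q^{-c-h_a}&-q^{1+c+h_a}&1&1-q^{2c+2h_a}&q^{c+h_a}
\end{array}
\]
Paths that leave $\{0,\dots,\ell-1\}$ automatically have weight zero. Expand the factors $1-q^{2c+2h_a}$. A term in which $1$ is chosen $b$ times depends on $c$ through $(z^2q^{h+2k-2b})^c=p^{-bc}$. As $0\le b\le k<\ell$, only $b=0$ survives the sum over $c$.

Now pair each step up of the path with a step down between the same two heights. The surviving term becomes $\ell(-q)^kq^{\sum_ah_a-2\sum_{a\in C}h_a}$. We have $\sum_ah_a=\sum_{b'\in B'}b'-\sum_{b\in B}b$ and $-\sum_{a\in C}h_a=\mathrm{inv}(C,B)-\mathrm{inv}(C,B')$. Comparison with \eqref{eq:E} gives \eqref{eq:gamma}. The claim on $F^{(k)}$ follows by conjugating with $\mathsf J$.
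\end{proof}

\subsection{Proof of part (a)}\label{sec:proofa}

The link module depends on $u$ only through $\beta$, and $T_N(-\lambda,-\nu)=\pm T_N(\lambda,\nu)$. We may therefore replace $q$ by $q^{-1}$. This exchanges the conditions $z^{\pm2}q^{d+2k}=1$.

\medskip\noindent\emph{Non-resonant parameters with $p\ne1$.} If $q$ is not a root of unity, the two conditions cannot both have a positive solution. If $q$ is a root of unity, neither has one. So we may assume $m=0$, and lemma \ref{lem:chain} applies.

\medskip\noindent\emph{The case $p=1$.} Here $\check R(x)$ is proportional to $1-x$ times a signed permutation, and $\tau(T_N)$ is a scalar on $X_d$ for all $v$. The same is then true of $\omega_d(T_N)$.

For $\cH$, the substitution $(u,v)\to(\ii u,\ii v)$ changes the sign of each $\tau(e_j)$ and multiplies the vectors \eqref{eq:i} by signs. So we may take $q=1$. As $\tau(\cH)$ is hermitian, only the critical case $z^2=1$ remains. Then $1+\bar e$ is the transposition of two spins, and $\cF_a/\cF_{a-1}$ is the Specht module of shape $(N-n+a,n-a)$.

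The transfer matrix built from $\check R=1+y(1+\bar e)$ represents an element of the algebra and commutes with $\cH$ for all $v$. It therefore does so on the link module too. At $z^2=1$ its coefficient of $y^{N-2}$ acts on $X$ as $z$ times the sum of all transpositions, which takes distinct values on these Specht modules. By corollary \ref{cor:layers}, $\tilde V_N^d$ is, as an $\cH$-module, the direct sum of the $\cF_a/\cF_{a-1}$. On each of them $\cH$ is diagonalizable.

\medskip\noindent\emph{Resonant parameters.} Assume $k_+\le k_-$ and write
\[
n=j\ell+\rho,\qquad 0\le\rho<\ell .
\]
The critical indices are $k_+,k_++\ell,\dots$, and there are two cases.

Suppose $\rho\ge k_+$. Then $m=j+1$ and $J=j+1$. Every $k$ with $k_m\le k\le n$ has residue at least $k_+$, so
\[
\cF_0\subset\ker E^{(k_+)}\cap X_d\subset\cF_{m-1}.
\]
The middle space is stable under $\sD$ by lemma \ref{lem:gamma}. By lemma \ref{lem:chain} there is no cell of rank $m+1$.

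Suppose $\rho<k_+$. Then $m=j$, and lemma \ref{lem:chain} gives the bound $J$ unless $d+k_++k_-=\ell$ and $j\ge1$. In that last case we must exclude the rank $j+1$. Put $b=d+k_+=\ell-k_-$. A basis vector $\kappa(w,r)$ of $\cF_0$ has $d+r<b$ up spins outside its singlets, so it is killed by $F^{(b)}$. By lemma \ref{lem:gamma}, any $\xi\in\sD^j\cF_0$ satisfies
\[
E^{(k_+)}\xi=0,\qquad F^{(b)}\xi=0 .
\]
For $1\le c\le b$, the residue of $j\ell-c$ is at least $k_-\ge k_+$. Hence \eqref{eq:EF} gives $F^{(b)}E^{(j\ell)}\xi=0$.

The space $X_{d+2j\ell}$ lies in $K_\rho$, and $b+\rho<\ell$. By lemma \ref{lem:onto}, $E^{(b)}$ maps onto this space, so its transpose $F^{(b)}$ is injective on it. Thus $E^{(j\ell)}\xi=0$. Together with $E^{(k_+)}\xi=0$, this gives $E^{(k)}\xi=0$ for all $k\ge k_++(j-1)\ell$, that is, $\xi\in\cF_{j-1}$. Lemma \ref{lem:chain} ends the proof of (a).\hfill$\square$

\section{Cells of maximal rank}\label{sec:lower}

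We may assume that the parameters are resonant and that $J\ge2$. Graham and Lehrer \cite[theorem 3.4]{GL} showed that, if $z^2q^{d+2k}=1$ with $1\le k\le n$, the link module with parameters $(d+2k,zq^k)$ embeds in the one with parameters $(d,z)$. Suppose $d+k_++k_-=\ell$ and $k_+\le k_-$, and take $k=k_+$. The submodule has data
\[
d'=d+2k_+,\qquad n'=n-k_+,\qquad k_+'=\ell-k_+,\qquad k'_-=k_- .
\]
So $d'+k_+'+k_-'=2\ell$, and its value of $J$ is the same. It is therefore enough to find a cell of rank $j+1$ when
\[
n=j\ell+\rho,\qquad 0\le\rho<\ell,\qquad j\ge1,\qquad d+k_++k_-\ge2\ell .
\]
Put $c_\pm=\ell-k_\pm$ and define the integer $g$ by
\begin{equation}\label{eq:g}
N-2\rho=g\ell+c_++c_- .
\end{equation}
Our assumptions give $g\ge2j$.

We call \emph{sector $k$} the space $X_{d+2k}$ with the transfer matrix $\sT_{zq^k}$. The constants $\gamma_\pm$ of \eqref{eq:TQ} are the same in all sectors, and $\gamma_+=p^{c_-}\gamma_-$ at $t=0$. By \eqref{eq:ET}, at $t=0$,
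\begin{equation}\label{eq:inter}
E^{(a)}\text{ intertwines sectors $k$ and $k+a$ if }2k+a\equiv k_+\bmod\ell .
\end{equation}

\subsection{A non-degenerate Bethe state}

For a polynomial $\Lambda$ and a rational function $f$, put
\[
\cL f=\gamma_+\phi(x/p)f(px)+\gamma_-\phi(x)f(x/p)-\Lambda(x)f(x),
\]
with $\gamma_\pm$ taken at $t=0$. This operator is linear over $\C(y)$, where $y=x^\ell$. An \emph{orbit} is a set $\{x:x^\ell=a\}$ with $a\ne0$. Since $\ell\ge2$, the polynomial $\phi$ does not vanish on a whole orbit.

\begin{Lemme}\label{lem:bethe}
Sector $j\ell$ has an eigenvector $\psi$ whose eigenvalue $\Lambda$ has the following properties. There is a polynomial $Q_0=\prod_{b=1}^\rho(x-x_b)$ with $\cL Q_0=0$, whose roots are distinct and different from $0$, $1$ and $p$. The map $R\mapsto\cL R\bmod Q_0$ is a bijection from polynomials of degree less than $\rho$ onto $\C[x]/(Q_0)$.
\end{Lemme}
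\begin{proof}
If $\rho=0$, take $\psi=|0\rangle$. Otherwise we use the convexity method of Yang and Yang \cite{YY}. Write $p=e^{\pm2\ii\chi}$ with $\pi/\ell\le\chi\le\pi/2$, and look for $x_b=-e^{\theta_b\pm\ii\chi}$ with $\theta_b$ real. For $0\le\sigma<\pi$, the function $f_\sigma(\theta)=2\arg(1+e^{\theta+\ii\sigma})-\sigma$ is odd and non-decreasing, and tends exponentially to $\pm\sigma$. Its derivative is positive if $\sigma>0$.

The Bethe equations say that the right side of \eqref{eq:TQ} vanishes at each $x_b$. They follow from
\begin{equation}\label{eq:bethe}
Nf_\chi(\theta_b)+\sum_cf_{\pi-2\chi}(\theta_b-\theta_c)=\varphi+\pi(2b-\rho-1),\qquad 1\le b\le\rho,
\end{equation}
for a suitable $\varphi\in[-\pi,\pi]$. These are the critical point equations of a convex function. Since $\sum_b(2b-\rho-1)\theta_b\le\sum_{b<c}|\theta_b-\theta_c|$, that function is at least
\[
(N\chi-\pi)\sum_b|\theta_b|-2\chi\sum_{b<c}|\theta_b-\theta_c|-O(1)\ \ge\ \big((N-2\rho+2)\chi-\pi\big)\sum_b|\theta_b|-O(1).
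\]
By \eqref{eq:g}, $(N-2\rho)\chi\ge2\pi$, so the function has a minimum. The $\theta_b$ at the minimum are distinct, because the right sides of \eqref{eq:bethe} are.

The Hessian $G$ is the Gaudin matrix. It is the sum of $\mathrm{diag}(Nf_\chi'(\theta_b))$ and a positive semidefinite matrix, so it is invertible. The Gaudin--Korepin formula \cite{Korepin} says that the pairing of the Bethe vector with its dual is $\det G$ times a factor that is non-zero when the roots are distinct, differ from $0,1,p$, and have no ratio equal to $p$. These conditions hold here. So the Bethe vector $\psi$ is non-zero.

Finally, let $\dot\theta_c$ be the first-order displacements of the $\theta_c$ for the roots of $Q_0+\varepsilon R$. Differentiating the Bethe equations gives
\begin{equation}\label{eq:gaudin}
\cL R(x_b)=\pm\ii\,\gamma_+\phi(x_b/p)Q_0(px_b)\sum_cG_{bc}\dot\theta_c ,
\end{equation}
which proves the last claim.
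\end{proof}

We fix $\psi$, $\Lambda$ and $Q_0$, and introduce
\begin{align*}
\cW f&=Q_0(x)f(px)-Q_0(px)f(x),& \Pi&=Q_0(x)Q_0(px),\\
\mathcal Nf&=\gamma_+\phi(x/p)f(x)-\gamma_-\phi(x)f(x/p),&\Phi&=x^{-c_-}\phi(x).
\end{align*}
On rational functions, direct computation gives
\begin{equation}\label{eq:factor}
Q_0\,\cL=\mathcal N\cW,\qquad\ker\cW=Q_0\,\C(y),\qquad\ker\mathcal N=\Phi\,\C(y).
\end{equation}
We also put
\[
Y(y)=\sum_{k=0}^{\ell-1}\frac{\Phi(p^kx)}{\Pi(p^kx)} .
\]

\begin{Lemme}\label{lem:short}
Let $f$ be a Laurent polynomial with $\cL f=0$. If the exponents of $f$ lie in an interval of length less than $N-\rho$, or if $Y\ne0$, then $f=Q_0S(y)$ for a Laurent polynomial $S$.
\end{Lemme}
\begin{proof}
By \eqref{eq:factor}, $\cW f=\Phi\,\vartheta(y)$, and $\vartheta$ is a Laurent polynomial because $\phi$ vanishes on no whole orbit. In the first case the exponents of $\cW f$ lie in an interval of length less than $N$, so $\vartheta=0$. In the second case, note that $\cW f/\Pi=(f/Q_0)(px)-(f/Q_0)(x)$ sums to zero over an orbit. So $Y\vartheta=0$, and again $\vartheta=0$. Thus $f=Q_0S(y)$. The function $S$ has no non-zero pole, since $Q_0$ has fewer than $\ell$ roots.
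\end{proof}

\subsection{The multiplet}

Let $\cK=\ker E^{(k_+)}$ if $k_+<\ell$, and $\cK=X$ if $k_+=\ell$. For $0\le i\le g$, let $U_i$ be the intersection of $\cK$ with the $\Lambda$-eigenspace of sector $(j-i)\ell$. Put $U=\bigoplus_iU_i$ and $\sE=E^{(\ell)}$. The space $U_j$ lies in $X_d$.

\begin{Proposition}\label{prop:multiplet}
The operators $\sD(x)$ preserve each $U_i$, and $\sE$ maps $U_i$ to $U_{i-1}$, with $U_{-1}=0$. Moreover $\sE^g\ne0$ on $U_g$, and $[\sE,[\sE,\sD(x)]]=0$ on $U$.
\end{Proposition}
\begin{proof}
The first claim is lemma \ref{lem:gamma}. Consider $\sT(x;t)$ on the direct sum of the sectors $k\in\ell\mathbb Z$, and put $Z(t)=[\sE,\sT(x;t)]$. By \eqref{eq:ET}, on sector $k$,
\[
Z(t)=q^k\,(ze^{-t}-z^{-1}e^{t}q^{-d})\,M_{-+}E^{(\ell-1)} .
\]
Three properties follow from this formula, from \eqref{eq:ET} and from $q^\ell=q^{-\ell}$:
\[
[\sE,Z(t)]=0,\qquad \mathrm{im}\,Z(t)\subset\cK,\qquad Z(0)\,\cK=0 .
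\]
For $k_+<\ell$, the last two use $E^{(k_+)}E^{(\ell-1)}=0$ and $\cK\subset\ker E^{(\ell-1)}$. For $k_+=\ell$, the scalar factor vanishes at $t=0$. Let $\mathsf P$ be the projection onto $X^\Lambda$. It preserves $\cK$ by \eqref{eq:inter}, and it commutes with $\sE$ on $\cK$ because $Z(0)\cK=0$. In particular $\sE U_i\subset U_{i-1}$. Also $\sE U_0=0$, since $\rho<\ell$.

Take $\xi\in U$ and lift it to $\xi(t)\in X^\Lambda_\cO$. Then $Z(t)\xi(t)=t\xi'+O(t^2)$ with $\xi'\in\cK$. Project the identity $[\sE^a,\sT]\xi(t)=a\,\sE^{a-1}Z(t)\xi(t)$ onto $X_\cO^\Lambda$. Its term of order $t$ is
\[
[\sE^a,\sD(x)]\,\xi=a\,\sE^{a-1}\mathsf P\xi' .
\]
The cases $a=1,2$ give $[\sE^2,\sD(x)]=2\sE[\sE,\sD(x)]$ on $U$, which is the last claim.

It remains to show that $\sE^g\ne0$. If $E^{(k_+)}\psi$ were non-zero, $\Lambda$ would be an eigenvalue in sector $j\ell+k_+$. By fact (iii), $\cL$ would then kill a non-zero polynomial of degree at most $\rho-k_+$, against lemma \ref{lem:short}. Since $\rho<\ell$, it follows that $\psi\in K_{k_+-1}$.

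By \eqref{eq:g} and lemma \ref{lem:onto}, $\psi=E^{(g\ell+c_+)}\psi'$ for some $\psi'$. By \eqref{eq:inter} we may take $\psi'$ in the $\Lambda$-eigenspace of sector $(j-g)\ell-c_+$. Then $E^{(c_+)}\psi'$ lies in $U_g$, and $\sE^g$ sends it to a non-zero multiple of $\psi$.
\end{proof}

\subsection{The splitting is additive}

\begin{Proposition}\label{prop:additive}
The function $Y$ is a non-zero polynomial of degree at most $g$. There are a set $\mathcal A$ of non-zero roots of $Y$, with multiplicities $m_a$, commuting idempotents $\sn_a$ on $U$, and polynomials $\Lambda_\emptyset$ and $\Lambda_a$ $(a\in\mathcal A)$, such that
\begin{equation}\label{eq:additive}
\sD(x)=\Lambda_\emptyset(x)+\sum_{a\in\mathcal A}\Lambda_a(x)\,\sn_a,\qquad \sum_{a\in\mathcal A}m_a\sn_a=i\ \text{ on }U_i .
\end{equation}
The $\Lambda_a$ are linearly independent.
\end{Proposition}
\begin{proof}
\emph{Step 1: the first-order equations.} Consider a branch $\Lambda+t\dot\Lambda+\cdots$ in sector $(j-i)\ell$, where there are $\rho+i\ell$ down spins. Equation \eqref{eq:TQ} is linear in $Q$. It therefore has an analytic solution $Q^0+tQ^1+\cdots$ with $Q^0\ne0$ and exponents in $[0,\rho+i\ell]$.

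Apply the same argument to the spin-flipped sector and multiply the solution by $x^{-c_-}$. This gives $\bar Q^0+t\bar Q^1+\cdots$ with $\bar Q^0\ne0$ and exponents in $[-c_-,\rho+(g-i)\ell+c_+]$. It solves the same equation, with $\gamma_\pm e^{\mp t}$ in place of $\gamma_\pm e^{\pm t}$.

Assume for the moment that $0<i<g$. Lemma \ref{lem:short} gives $Q^0=Q_0S(y)$ and $\bar Q^0=Q_0\bar S(y)$, where $S$ and $\bar S$ are polynomials of degrees at most $i$ and $g-i$. Put $R=Q^1/S$ and $\bar R=\bar Q^1/\bar S$. The terms of order $t$ read
\begin{equation}\label{eq:first}
\dot\Lambda\,Q_0^2=\mathcal N(\cW R+\Pi)=\mathcal N(\cW\bar R-\Pi).
\end{equation}
So $\cW(R-\bar R)+2\Pi=\Phi\,\vartheta(y)$ for a rational function $\vartheta$. Dividing by $\Pi$ and summing over an orbit gives $2\ell=Y\vartheta$.

Such a branch exists, since $g\ge2$ and $U_1\ne0$ by proposition \ref{prop:multiplet}. Hence $Y\ne0$. By lemma \ref{lem:short}, the above now holds for all $0\le i\le g$, and
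\begin{equation}\label{eq:star}
\cW(R-\bar R)=2\ell\,\Phi/Y-2\Pi .
\end{equation}

\emph{Step 2: $S$ consists of full factors of $Y$.} Multiplying \eqref{eq:star} by $S\bar S$ gives
\begin{equation}\label{eq:wronsk}
\bar S\,\cW Q^1-S\,\cW\bar Q^1+2\Pi S\bar S=2\ell\,\Phi\,S\bar S/Y .
\end{equation}
The left side has exponents in $[-c_-,N-c_-]$. So $\phi\,S\bar S/Y$ is a polynomial of degree at most $N$, and $S\bar S/Y$ is a non-zero constant. A common root $a\ne0$ of $S$ and $\bar S$ would make $\phi$ vanish on an orbit, which is impossible.

We also have $S(0)\ne0$. If $c_->0$, this follows from the coefficient of $x^{-c_-}$ in \eqref{eq:wronsk}. If $c_-=0$, it follows from $Y(0)=\ell/Q_0(0)^2$. In the same way $\deg S=i$. If $c_+>0$, use the coefficient of $x^{N-c_-}$. If $c_+=0$, the definition of $Y$ gives $\deg Y=g$.

Thus $S$ is proportional to $\prod_{a\in\mathcal S}(y-a)^{m_a}$, where $\mathcal S$ is a set of non-zero roots of $Y$ and $\sum_{a\in\mathcal S}m_a=i$. Let $\mathcal A$ be the union of the sets $\mathcal S$ over all branches.

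\emph{Step 3: $\dot\Lambda$ is additive in $\mathcal S$.} Fix one rational function $R^*$ with $\cW R^*=2\ell\Phi/Y-2\Pi$, and let $R_a^*$ be the sum of its polar parts on the orbit $x^\ell=a$. For any branch, $R-\bar R-R^*$ lies in $Q_0\C(y)$. The function $\bar R$ is regular on the orbits of $\mathcal S$, while $R$ has no other finite pole and is $O(x^\rho)$ at infinity. Therefore
\[
R\equiv R_0+\sum_{a\in\mathcal S}R^*_a\pmod{Q_0\,\C(y)}
\]
for a polynomial $R_0$ of degree less than $\rho$. By \eqref{eq:factor} and \eqref{eq:first},
\[
\dot\Lambda\,Q_0=\mathcal N\Pi/Q_0+\cL R_0+\sum_{a\in\mathcal S}\cL R_a^* .
\]
The term $\mathcal N\Pi/Q_0$ is a polynomial, and $\cL R_a^*$ can have poles only on the orbit of $a$. So each $\cL R_a^*$ is a polynomial.

By lemma \ref{lem:bethe}, there is a unique $R_a$, differing from $R_a^*$ by a polynomial of degree less than $\rho$, such that $\cL R_a=\Lambda_aQ_0$ with $\Lambda_a$ a polynomial. Likewise there is a unique polynomial $R_\emptyset$ of degree less than $\rho$ such that $\mathcal N\Pi/Q_0+\cL R_\emptyset=\Lambda_\emptyset Q_0$. The injectivity in lemma \ref{lem:bethe} now forces
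\[
\dot\Lambda=\Lambda_\emptyset+\sum_{a\in\mathcal S}\Lambda_a .
\]

\emph{Step 4: independence.} If $\sum_a\varepsilon_a\Lambda_a=0$, then $\cL$ kills $\sum_a\varepsilon_aR_a$. Clearing denominators with a polynomial in $y$ and using lemma \ref{lem:short}, we get $\sum_a\varepsilon_a\cW R_a=0$. But $\cW R_a$ has poles only on the orbit of $a$. There it has the polar part of $2\ell\Phi/Y$, which is not zero. So all $\varepsilon_a$ vanish.

In particular $\dot\Lambda$ determines $\mathcal S$. Let $\sn_a$ be the projection onto the joint eigenspaces of the $\sD(x)$ in $U$ for which $a\in\mathcal S$. Then \eqref{eq:additive} holds.
\end{proof}

\begin{Proposition}\label{prop:cell}
The polynomial $Y$ has $g$ simple non-zero roots, and they form $\mathcal A$. Write $\sD=\mathrm{const}+\sum_aw_a\sn_a$ on $U$. If no value occurs more than $g/2$ times among the $w_a$, then $\mathsf t$ has a cell of rank $j+1$ on $\tilde V_N^d$.
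\end{Proposition}
\begin{proof}
Since the $\Lambda_a$ are independent, each $\sn_a$ is a linear combination of the identity and the $\sD(x)$. So $[\sE,[\sE,\sn_a]]=0$. Put $\sE_a=[\sE,\sn_a]$. Then $[\sE,[\sE,\sn_a\sn_b]]=2\sE_a\sE_b$. The relations $\sn_a^2=\sn_a$, $\sn_a\sn_b=\sn_b\sn_a$ and the second part of \eqref{eq:additive} therefore give
\[
\sE_a^2=0,\qquad\sE_a\sE_b=\sE_b\sE_a,\qquad\sE=\sum_am_a\sE_a .
\]
As $\sE^g\ne0$, the set $\mathcal A$ has at least $g$ elements. So it has exactly $g$, all $m_a$ equal $1$, and there is $\xi\in U_g$ with $\prod_a\sE_a\,\xi\ne0$.

Since $j\le g/2$, the hypothesis lets us choose $j$ disjoint pairs $(a_k,b_k)$ in $\mathcal A$ with $w_{a_k}\ne w_{b_k}$. Put
\[
\xi_0=\prod_{k=1}^j(\sE_{a_k}-\sE_{b_k})\prod_{a\text{ unpaired}}\sE_a\ \xi\ \in U_j .
\]
Then $\sE\xi_0=0$ and $\xi_0\in\cK$, so $\xi_0\in\cF_0$. Because $[\sE,\sD]=\sum_aw_a\sE_a$ commutes with $\sE$,
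\[
\sE^j\sD^j\xi_0=j!\,[\sE,\sD]^j\xi_0=(j!)^2\prod_{k=1}^j(w_{b_k}-w_{a_k})\prod_a\sE_a\,\xi\ne0 .
\]
Now $\sE^j$ kills $\cF_{j-1}$, so $\sD^j\xi_0\notin\cF_{j-1}$. Lemma \ref{lem:chain} gives a cell of rank at least $j+1$, and part (a) shows that its rank is $j+1$.
\end{proof}

\begin{proof}[Proof of part (b)]
For $\mathsf t=\sT(x)$ we have $w_a=\Lambda_a(x)$. The polynomials $\Lambda_a$ are distinct, so their values are distinct for all but finitely many $x=e^{2\ii(\lambda-\nu)}$. Proposition \ref{prop:cell} applies.
\end{proof}

\subsection{The Hamiltonian}

\begin{proof}[Proof of part (c)]
By fact (i), the coefficients for $\mathsf t=\cH$ are $w_a=-(q-q^{-1})(\Lambda_a/\Lambda)'(1)$. Put
\[
\eta_a=\cW R_a/\Pi=(R_a/Q_0)(px)-(R_a/Q_0)(x).
\]
By \eqref{eq:factor},
\begin{equation}\label{eq:eta}
\Lambda_aQ_0=\gamma_+\phi(x/p)Q_0(px)\,\eta_a(x)-\gamma_-\phi(x)Q_0(x/p)\,\eta_a(x/p).
\end{equation}
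So $\Lambda_a/\Lambda=\eta_a+O((x-1)^N)$ whenever $a\ne1$.

On $X_h$, the operator $\sT(1;t)^N$ is a constant times $e^{ht}$. Hence $\sD(1)=\Lambda(1)(N-2\rho-2\ell\sum_a\sn_a)/N$ on $U$. Take the commutator with $\sE$. The $\sE_a$ are linearly independent, so $\Lambda_a(1)/\Lambda(1)=-2\ell/N$ for every $a$. For $a\ne1$, the number $w_a$ is therefore a fixed non-zero multiple of $\eta_a'(1)/\eta_a(1)$.

\medskip\noindent\emph{The case $\ell=2$.} Here $p=-1$, $\rho\le1$ and $\eta_a$ is odd, so \eqref{eq:eta} gives $\eta_a=\Lambda_a/\Lambda$. The functions $\Lambda Q_0(x)/Q_0(-x)$ and $x^{c_-}\Pi\,Y$ are both proportional to $\phi(x)+(-1)^{c_-}\phi(-x)$. This polynomial has simple roots, none equal to $\pm1$. So $a\ne1$, and if $\rho=1$ then $\Lambda(x_1)\ne0$ and $a\ne x_1^2$.

It follows that $\eta_a$ is regular at $\pm x_1$ when $\rho=1$. In all cases its only poles are simple ones at $\pm\sqrt a$, and it vanishes at infinity. Thus $\eta_a$ is proportional to $x/(x^2-a)$, and
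\[
\eta_a'(1)/\eta_a(1)=-\frac{1+a}{1-a}.
\]
These numbers are distinct, and proposition \ref{prop:cell} applies.

\medskip\noindent\emph{The case $\ell\ge3$.} Fix $\ell$ and let $N\to\infty$ along any sequence of admissible parameters. Since $\rho<\ell$, equation \eqref{eq:bethe} gives $\theta_b=O(1/N)$. Hence $|x_b|\to1$ and $\|G^{-1}\|=O(1/N)$.

Fix a compact set $\mathcal I\subset(0,\infty)\setminus\{1\}$, and consider the roots $a$ with $\varrho_a=|a|^{1/\ell}\in\mathcal I$. The estimates below are uniform in these roots. For large $N$ the orbit of $a$ avoids the $x_b$, and partial fractions give
\[
\eta_a(x)=\sum_{\zeta^\ell=a}\frac{r_\zeta}{x-\zeta}+\sum_b v_b\Big(\frac1{px-x_b}-\frac1{x-x_b}\Big),\qquad r_\zeta=\frac{2\zeta}{aY'(a)}\,\frac{\Phi(\zeta)}{\Pi(\zeta)} .
\]
Write $\tilde\eta$ for the first sum. In the equation $\cL R_a(x_b)=0$, the part of $R_a$ that produces $\tilde\eta$ contributes $\gamma_+\phi(x_b/p)Q_0(px_b)\big(\tilde\eta(x_b)+\tilde\eta(x_b/p)\big)$. The rest contributes \eqref{eq:gaudin} with $\dot\theta_c=-v_c/x_c$. Therefore $v_b=O(N^{-1}\max_\zeta|r_\zeta|)$. The points $x_b$ and $x_b/p$ stay away from $1$, so the second sum is negligible near $x=1$.

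The numbers $\Phi(\zeta)/\Pi(\zeta)$ sum to $Y(a)=0$, and their moduli are comparable to $|1-\zeta|^N$. Let $\zeta_\pm$ be the two points of the orbit closest to the negative axis. The terms from the other points are exponentially smaller than the largest term. So the terms from $\zeta_\pm$ cancel to leading order, which forces
\[
\zeta_\pm=-\varrho_ae^{\pm\ii\pi/\ell}+o(1),\qquad \frac{r_{\zeta_-}/\zeta_-}{r_{\zeta_+}/\zeta_+}\to-1 .
\]
Near $x=1$, the function $\eta_a$ is thus a multiple of $\frac{\zeta_+}{x-\zeta_+}-\frac{\zeta_-}{x-\zeta_-}+o(1)$. This gives
\begin{equation}\label{eq:mono}
\frac{\eta_a'(1)}{\eta_a(1)}=\frac{\varrho_a^2-1}{1+2\varrho_a\cos(\pi/\ell)+\varrho_a^2}+o(1).
\end{equation}
The main term is a strictly increasing function of $\varrho_a$.

It remains to locate the roots. The subharmonic functions $N^{-1}\log|Y(x^\ell)|$ are locally uniformly bounded above. They converge to $\max_k\log|1-p^kx|$ outside the unit circle and finitely many rays. They therefore converge in $L^1_{\rm loc}$, and their Riesz measures converge weakly \cite[theorem 4.1.9]{Hormander}. The limit measure has total mass one and gives no mass to the origin or to any circle centered there. Since $g\ell/N\to1$, the distribution of the $\varrho_a$ tends to a probability measure on $(0,\infty)$ without atoms.

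Choose $\mathcal I$ to be a union of two intervals with limit mass above $3/4$. By \eqref{eq:mono}, any given value of $w_a$ is taken by only $o(g)$ of the roots with $\varrho_a\in\mathcal I$. For large $N$, no value then occurs more than $g/2$ times. Proposition \ref{prop:cell} ends the proof.
\end{proof}

\section{Conclusion}

The intertwiner $\tilde i_N^d$ has a Smith normal form over $\mathbb Z[u^{\pm1},v^{\pm1}]$, and its image is the lattice of spin states whose $k$-th divided power is divisible by $\Delta_k$. Near a critical curve, this presents the link module as a stack of subquotients of the spin module. A Jordan chain moves down this stack one layer at a time, through the first-order splitting of a degenerate spin multiplet. For parameters on the unit circle, the transfer matrix at generic anisotropy is non-diagonalizable exactly when $J\ge2$, and its largest cells have rank $J$. In the resonant case this rank grows like $(N-d)/2\ell$.

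Two questions remain. For each $\ell\ge3$, we have not shown that the Hamiltonian attains the rank $J$ for the finitely many sizes below the threshold of theorem \ref{thm:jordan}(c), and our threshold is not explicit. By proposition \ref{prop:cell}, it would suffice to show that the $w_a$ are distinct, and \eqref{eq:mono} suggests that they are monotone in $|a|$. We have also determined only the largest rank, and not the number of cells of each rank.

\end{document}
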